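\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DontPrintSemicolon
\SetKwProg{Procedure}{Procedure}{}{}
\newcommand{\tstatic}{t_{\mathrm{static}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Incremental Approximate Maximum Flow with a Single Rebuilding Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci and Henzinger proved that a $(1+\epsilon)$-approximate maximum $s$-$t$ flow in a directed, unweighted graph can be maintained under $m$ edge insertions in $m^{1/2+o(1)}\epsilon^{-1/2}$ amortized update time. We obtain their theorem from one rebuilding rule and a few lines of counting. Like theirs, this proof calls a static almost-linear time flow algorithm. We show separately that blocking flows alone give update time $m^{1/2+o(1)}\epsilon^{-1}$, so that for every fixed $\epsilon$ the static algorithm can be dropped as well.
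\end{abstract}

\section{Introduction}

Maximum flow is a basic primitive of graph algorithms, and on a static graph it can now be solved in almost-linear time~\cite{CKLPPS22,detflow}. If the edges arrive one by one, maintaining the exact value conditionally requires polynomial time per update~\cite{Dahlgaard16}, so it is natural to ask for an approximation.

The first $(1+\epsilon)$-approximation with sublinear update time on sparse directed graphs is due to Goranci and Henzinger~\cite{GH22}. They fix a threshold $\mu$ and combine two algorithms. Below the threshold, they keep the flow exact with the incremental augmenting-path algorithm of~\cite{Henzinger97,GuptaK21}. Above it, they recompute the flow every $\epsilon\mu$ insertions, in the manner of Gupta and Peng~\cite{GuptaP13}. The two running times are then balanced by choosing $\mu$ as a function of $m$. Later algorithms are faster and allow capacities, but rest on dynamic interior point methods~\cite{BLS23,CKLMP24,KMPS26}. Sparsification gives combinatorial algorithms for dense undirected graphs~\cite{GHRS25,KP26}. To our knowledge, the argument of~\cite{GH22} has remained the simplest proof of its bound.

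We replace the two algorithms by one rule. Let $f$ be the flow computed last and let $F$ be its value.
\begin{quote}
\emph{Recompute $f$ when it has an augmenting path and more than $\epsilon F$ edges have arrived since it was computed.}
\end{quote}
If either condition fails, then $f$ is still good enough. If both hold, then the first makes $F$ grow, and so the second makes the waiting times grow. This yields the following reduction.

\begin{theorem}\label{thm:reduction}
Suppose that an integral maximum flow in a directed, unweighted graph with at most $m$ edges can be computed in time $\tstatic(m)\ge m$. Then for every $\epsilon>0$, a $(1+\epsilon)$-approximate maximum $s$-$t$ flow can be maintained under $m$ insertions into an initially empty graph in total time
\[
O\bigl((1+\sqrt{m/\epsilon}\,)\cdot\tstatic(m)\bigr).
\]
The flow and its value are stored explicitly, and $m$ need not be known in advance.
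\end{theorem}

The proof has no threshold, no data structure for bounded flows and no parameter to optimize, and the algorithm never augments along a path. Substituting $\tstatic(m)=m^{1+o(1)}$ (Theorem~\ref{thm:static}) and dividing by $m$ gives the main result of~\cite{GH22} in full.\footnote{As in any such statement, the bound is understood to be at least the constant time needed to read an update. This only matters for $\epsilon>m$.}

\begin{theorem}[{\cite[Theorem 1.2]{GH22}}]\label{thm:main}
Let $s,t$ be vertices of an initially empty, directed, unweighted graph, and let $\epsilon>0$. A $(1+\epsilon)$-approximate maximum $s$-$t$ flow can be maintained under $m$ edge insertions in $m^{1/2+o(1)}\epsilon^{-1/2}$ amortized update time, with $O(1)$ time for a query about its value.
\end{theorem}

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:rule}. Its only deep ingredient is the static algorithm, on which~\cite{GH22} relies too. That algorithm has a long and difficult proof, and Section~\ref{sec:blocking} shows how to do without it.

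\begin{theorem}\label{thm:blocking}
In the setting of Theorem~\ref{thm:main} with $\epsilon\le1$, there is an algorithm that uses only graph searches and blocking flows, is always correct, and has expected amortized update time $m^{1/2+o(1)}\epsilon^{-1}$ on every fixed insertion sequence. Queries take $O(1)$ time.
\end{theorem}

For fixed $\epsilon$, and more generally for $\epsilon=m^{-o(1)}$, this is the bound of Theorem~\ref{thm:main}. We are not aware of an earlier proof of that bound that avoids interior point methods. For polynomially small $\epsilon$, Theorem~\ref{thm:blocking} is weaker, and there we still need the static algorithm. The last paragraph of the paper describes the obstacle.

\section{Preliminaries}

\paragraph{Flows and Cuts.}
Graphs are directed, have unit capacities and may contain parallel edges. Isolated vertices are ignored by all algorithms. We write $F^*$ for the maximum $s$-$t$ flow value of the current graph $G=(V,E)$. A flow of value $F$ is \emph{$(1+\epsilon)$-approximate} if $F^*\le(1+\epsilon)F$. A \emph{cut} is a vertex set $X$ that contains $s$ but not $t$, and its \emph{size} $\partial(X)$ is the number of edges leaving it.

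\paragraph{Residual Graph.}
For an integral flow $f$, the residual graph $G_f$ arises from $G$ by reversing the edges that carry flow. We use the max-flow min-cut theorem in the following form.

\begin{fact}[\cite{FF62}]\label{fact:ff}
If $f$ is an integral flow of value $F$, then $F^*-F$ is the minimum size of a cut in $G_f$. In particular, $F^*>F$ if and only if $t$ is reachable from $s$ in $G_f$, and an insertion raises $F^*$ by at most one.
\end{fact}

\paragraph{Static Algorithms.}
The first result below is used only for Theorem~\ref{thm:main}, and the second only for Theorem~\ref{thm:blocking}.

\begin{theorem}[\cite{CKLPPS22}; deterministic version in~\cite{detflow}]\label{thm:static}
An integral maximum $s$-$t$ flow in a directed, unweighted graph with $m$ edges can be computed in $m^{1+o(1)}$ time.
\end{theorem}

\begin{fact}[\cite{Dinitz70,ST83}]\label{fact:dinitz}
In a capacitated network with $m$ edges, a \emph{phase} of Dinitz's algorithm adds a blocking flow along the shortest augmenting paths. It takes $O(m\log m)$ time and strictly increases the residual distance from source to sink. With integral capacities, it keeps the flow integral.
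\end{fact}

\section{A Rebuilding Rule for Incremental Approximate Maximum Flow}\label{sec:rule}

This section proves Theorem~\ref{thm:reduction}. The algorithm stores a flow $f$, its value $F$, the number $\tau$ of insertions since $f$ was computed, and the set $S$ of vertices reachable from $s$ in $G_f$. While $f$ is unchanged, $G_f$ only gains edges. Hence $S$ can be maintained by one graph search, which is resumed whenever a new edge leaves $S$, as in~\cite{Italiano86,Henzinger97}. Initially $F=\tau=0$ and $S=\{s\}$. A query returns $F$, and insertions are handled by Algorithm~\ref{alg:rule}. We call an execution of its last two lines a \emph{rebuild}.

\begin{algorithm}[H]
\caption{Incremental Approximate Maximum Flow}\label{alg:rule}
\Procedure{\textup{\textsc{Insert}}$(u,v)$}{
  Add the edge $(u,v)$ with zero flow, and set $\tau\gets\tau+1$\;
  \lIf{$u\in S$ \textup{and} $v\notin S$}{resume the search from $v$}
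  \If{$t\in S$ \textup{and} $\tau>\epsilon F$}{
    Compute a maximum flow $f$ of $G$, and let $F$ be its value\;
    Set $\tau\gets0$, and recompute $S$ by a new search from $s$ in $G_f$\;
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We start with correctness. After each update, $t\notin S$ or $\tau\le\epsilon F$. In the first case $F^*=F$ by Fact~\ref{fact:ff}. In the second, $f$ was maximum $\tau$ insertions ago, so $F^*\le F+\tau\le(1+\epsilon)F$.

For the running time, let $r$ be the number of rebuilds. A rebuild requires $t\in S$, so it raises $F$ by at least one. Thus $F\ge i$ after the $i$-th rebuild, and the next one takes more than $\epsilon i$ further insertions. It follows that
\[
m\;\ge\;\epsilon\bigl(1+2+\dots+(r-1)\bigr),\qquad\text{and so}\qquad r\;\le\;1+\sqrt{2m/\epsilon}.
\]
The total time is that of $r$ static computations and $r+1$ searches, and each search takes $O(m)$ time including all its resumptions.
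\end{proof}

\section{Incremental Approximate Maximum Flow from Blocking Flows}\label{sec:blocking}

We now prove Theorem~\ref{thm:blocking}. Nothing in this section is needed for Theorem~\ref{thm:main}.

Blocking flows reduce $F^*-F$ to below $k$ in $m^{2+o(1)}/k$ time. We can afford this whenever $F^*-F$ really exceeds $k\approx\epsilon F$, so the task is to detect these moments. We do so by maintaining a small cut in the residual graph. When the cut becomes too large, we repair it by a flow computation in a region of volume $\nu$, at a cost of about $\nu^2/k$. A random penalty ensures that a region needs only $O(R^2)$ repairs in regions that are $R$ times smaller. All scales therefore cost about the same.

The local flow computation is a two-sided variant of that of Orecchia and Zhu~\cite{OZ14}, on a network of the kind introduced by Andersen and Lang~\cite{AL08}. The random penalty is in the spirit of the isolation lemma~\cite{MVV87}. A related way to stabilize minimum cuts, by regularization and random thresholds, appears in~\cite{LVYZ24}.

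\paragraph{Local Minimum Cuts.}
Let $H$ be a graph that undergoes insertions and never has more than $m$ edges. Sizes of cuts now refer to $H$, and $\vol(X)$ is the sum of the current degrees (in plus out) over $X$. For any two cuts,
\begin{equation}\label{eq:close}
\partial(S)\le\partial(X)+\vol(X\sd S).
\end{equation}
Given a cut $S$, numbers $1\le k<\nu$ and $\theta\in[0,1]$, define
\[
c_\theta(X)=\partial(X)+\frac k\nu\Bigl((1+\theta)\vol(X\setminus S)+(2-\theta)\vol(S\setminus X)\Bigr),
\qquad
\Phi(\theta)=\min_{\text{cuts }X}c_\theta(X).
\]
The function $c_\theta$ is submodular and does not decrease under insertions. It is affine in $\theta$ with slope $\frac k\nu(\vol(X)-\vol(S))$, so $\Phi$ is concave. Since $1+\theta$ and $2-\theta$ are at least one,
\begin{equation}\label{eq:lip}
\Phi(\theta')\le(1+|\theta-\theta'|)\,\Phi(\theta)\qquad\text{for all }\theta,\theta'\in[0,1].
\end{equation}

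\begin{lemma}\label{lem:local}
Let $0<\delta\le k$, and suppose that we have a membership test for $S$ and the list of edges leaving $S$. With $O(\nu^2\delta^{-1}\log m)$ operations we can either report correctly that $\Phi(\theta)>3k$, or find a cut $A$ with $c_\theta(A)\le\min\{\Phi(\theta),3k\}+\delta$. The cut is given by the set $A\sd S$, which has volume at most $6\nu$.
\end{lemma}

\begin{proof}
By~\eqref{eq:close} we have $\Phi(\theta)\ge\frac k\nu\partial(S)$, so we may assume that $\partial(S)\le3\nu$. Implicitly add to $H$ a source $s^*$, a sink $t^*$ and one \emph{terminal edge} per vertex. For $v\in S$ it is $(s^*,v)$, with capacity $\frac k\nu(2-\theta)\deg(v)$. For $v\notin S$ it is $(v,t^*)$, with capacity $\frac k\nu(1+\theta)\deg(v)$. The terminal edges of $s$ and $t$ get infinite capacity instead. For every cut $X$, the capacity leaving $\{s^*\}\cup X$ is then $c_\theta(X)$. Starting from the zero flow, run $\ell=\lceil9\nu/\delta\rceil$ phases. If the flow value exceeds $3k$ after some phase, stop and report.

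Call a vertex \emph{full} if its terminal edge is saturated. A full vertex stays full, since no augmenting path enters $s^*$ or leaves $t^*$. Let $Z$ be the set of edges of $H$ that leave $S$ or touch a full vertex. While the value is at most $3k$, the full vertices on each side of $S$ have volume at most $3\nu$, and so $|Z|\le9\nu$.

We show by induction that all flow in $H$ lies on $Z$. If this holds before a phase, then every residual arc from $S$ to $V\setminus S$ comes from $Z$. On a shortest augmenting path, all vertices of $H$ other than the first and the last are full, as otherwise a terminal edge would give a shortcut. So each of its arcs in $H$ touches a full vertex or goes from $S$ to $V\setminus S$, and hence comes from $Z$. The phase can therefore be run on $Z$ and the terminal edges of its endpoints, in $O(\nu\log m)$ time.

At the end, the residual distance from $s^*$ to $t^*$ exceeds $\ell+1$. For $1\le i\le\ell$, let $X_i$ consist of the vertices of $H$ within residual distance $i$ of $s^*$. This set contains every non-full vertex of $S$ and no non-full vertex outside $S$. So it is a cut, it differs from $S$ only in full vertices, and no residual terminal arc leaves $\{s^*\}\cup X_i$. As before, every residual arc leaving $X_i$ comes from $Z$, so a breadth-first search on $Z$ finds all these sets. A residual arc leaves at most one $X_i$, and the arcs that come from $Z$ have total residual capacity $|Z|$. Hence some $A=X_i$ is left by residual capacity at most $|Z|/\ell\le\delta$. Then $c_\theta(A)$ exceeds the flow value by at most $\delta$, and the flow value is at most $\min\{\Phi(\theta),3k\}$.
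\end{proof}

\paragraph{The Algorithm.}
Put $d=\lceil\sqrt{\log_2(2m)}\,\rceil$, $R=2^d$, $N=70R$ and $C=2\cdot8^d$. All four numbers are $m^{o(1)}$. Algorithm~\ref{alg:watch} reads insertions only in its base case, so we measure \emph{time} by the number of insertions read.

\begin{algorithm}[H]
\caption{Maintaining a Small Cut}\label{alg:watch}
\Procedure{\textup{\textsc{Watch}}$(S,\nu,k)$}{
  \If{$\nu\le k$}{
    \lWhile{$\partial(S)\le2k$}{wait for the next insertion}
    \Return\;
  }
  \While{\textup{fewer than $\nu$ edges have been inserted during this call}}{
    Choose $\theta$ uniformly from $\Theta=\{1/N,\dots,(N-1)/N\}$\;
    Apply Lemma~\ref{lem:local} with $\delta=k/N^2$\;
    \leIf{\textup{it finds a cut $A$}}{\textsc{Watch}$(A,\nu/R,8k)$}{\Return}
  }
}
\end{algorithm}

A \emph{witness} for a call is a cut $B$ with $\partial(B)\le k$ and $\vol(B\sd S)\le\nu$. If a witness exists, then $\partial(S)\le2k$ in the base case by~\eqref{eq:close}, and $\Phi(\theta)\le3k$ otherwise. Consequently,
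\begin{equation}\label{eq:return}
\text{a call returns only if it has no witness or has read at least $\nu$ insertions.}
\end{equation}

\begin{lemma}\label{lem:iterations}
A call with $\nu>k$ performs $O(R^2)$ iterations in expectation.
\end{lemma}

\begin{proof}
Count time from the start of the call, so that every iteration starts at a time $p<\nu$. Such a time is \emph{tame} if $\Phi\le8k$ on all of $[0,1]$. An iteration that finds a cut has $\Phi(\theta)\le3k+\delta\le4k$, so it starts at a tame time by~\eqref{eq:lip}. Thus at most one iteration starts at any other time.

Let $\Psi_p$ be the average of $\Phi$ over $\Theta$ at time $p$. Group the tame times by the pair $(\lfloor\Psi_p/\delta\rfloor,\lfloor pN/\nu\rfloor)$. Both entries are nondecreasing, so there are at most $8N^2+N+1$ groups. The groups depend only on the state at the start of the call and on the insertion sequence. It suffices to show that an iteration starting in a group is, with probability at least $1/2$, the last one to start there.

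Let it start at time $p$, and let $q$ be the last time in the group. Primes refer to time $q$, and unprimed quantities to time $p$. With $h=1/N$, set
\[
D(\theta)=\delta+\bigl[\Phi'(\theta)-\Phi(\theta)\bigr]+\bigl[2\Phi(\theta)-\Phi(\theta+h)-\Phi(\theta-h)\bigr].
\]
Both brackets are nonnegative. The first has mean $\Psi_q-\Psi_p\le\delta$. The sum of the second over $\Theta$ telescopes to $\Phi(h)-\Phi(0)+\Phi(1-h)-\Phi(1)$, which is at most $16kh$ by~\eqref{eq:lip}. Its mean is therefore at most $16kh/(N-1)\le32\delta$. By Markov's inequality, $D(\theta)\le68\delta$ with probability at least $1/2$.

Suppose that this happens. If no cut is found, the call ends. Otherwise let $A$ be the cut found, and let $B$ minimize $c'_\theta$. Submodularity and the formula for the slope give
\begin{align*}
\Phi(\theta+h)+\Phi(\theta-h)
&\le c_{\theta+h}(A\cap B)+c_{\theta-h}(A\cup B)\\
&\le c_\theta(A)+c_\theta(B)-\tfrac{hk}{\nu}\vol(A\sd B)\\
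&\le\Phi(\theta)+\delta+\Phi'(\theta)-\tfrac{hk}{\nu}\vol(A\sd B).
\end{align*}
Hence $\vol(A\sd B)\le\frac{\nu}{hk}D(\theta)\le68\nu/N$. Since $q-p<\nu/N$, this volume stays at most $70\nu/N=\nu/R$ up to time $q$. Also $\partial'(B)\le\Phi'(\theta)\le8k$. So $B$ is a witness for the recursive call up to time $q$, and by~\eqref{eq:return} that call does not return at any time up to $q$.
\end{proof}

\begin{lemma}\label{lem:watch}
Let $1\le k\le m$. Whenever $\textup{\textsc{Watch}}(\{s\},2m,k)$ waits for an insertion, $H$ has a cut of size at most $Ck$. If it returns, then every cut has size greater than $k$. Its expected running time is $m^{2+o(1)}/k$.
\end{lemma}

\begin{proof}
Calls at depth $j$ have parameters $2m/R^j$ and $8^jk$. Since $R^d\ge2m$, the depth is at most $d$, which gives the first claim. The second follows from~\eqref{eq:return}, because every set has volume at most $2m$ and there are fewer than $2m$ insertions.

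Each active call stores its cut by marking the vertices where it differs from the parent's cut, so a membership test takes $O(d)$ time. It also stores the list of edges leaving its cut. We obtain this list from the parent's list by scanning the edges at $A\sd S$, which is within the cost of Lemma~\ref{lem:local}. Updating all lists takes $O(d^2)$ time per insertion, for a total of $m^{1+o(1)}\le m^{2+o(1)}/k$.

By Lemma~\ref{lem:iterations}, for some constant $a$ the expected number of iterations at depth $j$ is at most $(aR^2)^{j+1}$. Each costs $O\bigl((m/R^j)^2N^2k^{-1}d\log m\bigr)$. The factors $R^{2j}$ cancel, and the sum over $j<d$ is $O(a^dR^4d^2\log m)\cdot m^2/k=m^{2+o(1)}/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
We may assume that $m$ is known, by doubling a guess and replaying the insertions. As long as $\epsilon F<C\sqrt m$, run Algorithm~\ref{alg:rule} with accuracy parameter $0$. This keeps the flow exact, and each rebuild is a single augmentation, so this part takes $O(Cm^{3/2}/\epsilon)$ time.

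Then proceed in stages. A stage sets $k=\lfloor\epsilon F/C\rfloor$ and runs $\textsc{Watch}(\{s\},2m,k)$ on $H=G_f$, with $f$ fixed. If the call returns, the stage improves $f$ by $\lceil2m/k\rceil$ phases of Dinitz's algorithm. Whenever we wait for an insertion, Fact~\ref{fact:ff} and Lemma~\ref{lem:watch} give $F^*-F\le Ck\le\epsilon F$, so the algorithm is correct.

A stage takes $m^{2+o(1)}/k$ expected time. When its call returns, $F^*-F>k$. After the phases, every augmenting path has more than $2m/k$ edges. Since $G_f$ contains $F^*-F$ edge-disjoint such paths, we then have $F^*-F<k/2$. So a completed stage raises $F$ by at least $k/2\ge\epsilon F/(4C)$. Summing a geometric series,
\[
\sum_{\text{stages}}\frac1k\;\le\;\sum_{\text{stages}}\frac{2C}{\epsilon F}\;\le\;\frac2{\sqrt m}\Bigl(1+\frac{4C}{\epsilon}\Bigr).
\]
The expected total time is therefore $m^{3/2+o(1)}\epsilon^{-1}$.
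\end{proof}

\paragraph{The Dependence on $\epsilon$.}
The following construction, adapted from~\cite{Dahlgaard16,SW26}, shows what the factor $\epsilon^{-1/2}$ entails. Take a graph with $m$ edges and $r\le\sqrt m$ vertex pairs $(a_i,b_i)$, add new vertices $s,t$, and let $k=\lceil\sqrt m\rceil$. For each $i$ in turn, insert $k$ copies of $(s,a_i)$ and of $(b_i,t)$, make a query, and insert $k$ copies of $(a_i,t)$ and of $(s,b_i)$. A finished pair adds exactly $2k$ to every cut. With $\epsilon=1/(20r)$, the $i$-th query thus estimates the maximum $a_i$-$b_i$ flow, capped at $k$, to within $k/10$. Theorem~\ref{thm:main} produces all $r$ estimates in $m^{3/2+o(1)}\sqrt r$ time, whereas $r$ runs of Dinitz's algorithm take $O(m^{3/2}r)$ time. Extending Theorem~\ref{thm:blocking} to the factor $\epsilon^{-1/2}$ would therefore beat Dinitz's bound per instance on sparse graphs. We leave open whether this is possible by elementary means.

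\end{document}
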